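\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\kA}{\mathcal A}
\newcommand{\kN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\dkol}{d_{\mathrm{Kol}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

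\title{A short proof of Berry--Esseen-type estimates\\ for random variables with a dependency graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with smaller constants, of the Berry--Esseen-type bounds of Janisch and Leh\'ericy for sums of random variables with a dependency graph and moments of order $\delta\in(2,\infty]$. It uses Stein's equation and Chebyshev's inequality, and needs no cumulants, Fourier transform or induction. One further lemma gives the optimal bound recently obtained by Janisch, with the constant $350$ in place of $250\,000$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a set with $N$ elements and let $(Y_k)_{k\in V}$ be square-integrable real random variables. Suppose that their sum $S$ has standard deviation $v>0$, and put
\[
W=\frac{S-\E[S]}{v}.
\]
We measure how far $W$ is from being normal by the Kolmogorov distance
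\[
\Delta=\dkol(W,\kN(0,1))=\sup_{z\in\R}|\P(W\le z)-\Phi(z)|,
\]
where $\Phi$ is the standard normal distribution function. For independent summands, the Berry--Esseen theorem bounds $\Delta$ by a constant times $v^{-3}\sum_k\E[|Y_k-\E[Y_k]|^3]$. Janisch and Leh\'ericy \cite{JL} proved bounds of this type when each summand may depend on a limited number of others, in the following sense.

\paragraph{Dependency graph.}
A graph on $V$ is a \emph{dependency graph} of $(Y_k)_{k\in V}$ if $(Y_k)_{k\in V_1}$ is independent of $(Y_k)_{k\in V_2}$ for all disjoint $V_1,V_2\subset V$ that are joined by no edge. We fix such a graph, of maximal degree $D$, and write $q=D+1$. Loops and multiple edges play no role. We also fix arbitrary real numbers $(c_k)_{k\in V}$.

\begin{definition}
For $\delta\in(2,\infty)$ let $\kA_\delta=\sum_{k\in V}\E[|Y_k-c_k|^\delta]$. When this is finite, set
\[
\xi_\delta=\Big(\frac N{\kA_\delta}\Big)^{1/\delta}\frac{v}{\sqrt{Nq}},
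\qquad
\beta_\delta=\frac{q^{\delta-1}\kA_\delta}{v^\delta}=\xi_\delta^{-\delta}\Big(\frac qN\Big)^{\frac{\delta-2}2}.
\]
\end{definition}

The quantity $\xi_\delta$ is the renormalized standard deviation of \cite{JL}, and $\beta_\delta$ is the Lyapunov ratio adapted to the graph.

Section \ref{sec:results} states the bounds and checks that they contain those of \cite{JL}. Section \ref{sec:comparison} discusses the earlier proofs and what we take from them. The proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:results}

We treat in turn bounded summands, moments of order $\delta\ge3$, and moments of order $\delta\le3$.

\begin{theorem}\label{thm:bounded}
If $\max_{k\in V}\|Y_k-c_k\|_\infty\le L<\infty$, then $\displaystyle\Delta\le42\,\beta_3+2.4\,\frac{qL}v$.
\end{theorem}

\begin{theorem}\label{thm:3+}
If $\kA_\delta<\infty$ for some $\delta\in[3,\infty)$, then $\Delta\le56\,\beta_3+5\,\beta_\delta^{1/(\delta+1)}$.
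\end{theorem}

\begin{theorem}\label{thm:3-}
If $\kA_\delta<\infty$ for some $\delta\in(2,3]$, then $\Delta\le5\,\beta_\delta^{1/(\delta+1)}$.
\end{theorem}

The main bounds of \cite{JL} follow, constants included.

\begin{corollary}[{\cite[Theorems 2.1, 2.5 and 2.6]{JL}}]\label{cor:JL}
Under the hypotheses of Theorems \ref{thm:bounded}, \ref{thm:3+} and \ref{thm:3-} respectively,
\begin{align*}
\Delta&\le\max\Big\{68.5\,\frac{q^2\kA_3}{v^3}\ ,\ 22.88\,\frac{qL}v\Big\},\\
\Delta&\le\max\Big\{18.96\,\xi_\delta^{-\frac\delta{\delta+1}}\Big(\frac qN\Big)^{\frac{\delta-2}{2(\delta+1)}}\ ,\ \frac{227.5}{\xi_\delta^3}\sqrt{\frac qN}\Big\},\\
\Delta&\le8.015\,\xi_\delta^{-\frac\delta{\delta+1}}\Big(\frac qN\Big)^{\frac{\delta-2}{2(\delta+1)}}.
\end{align*}
\end{corollary}

\begin{proof}
The first bound holds because $\frac{42}{68.5}+\frac{2.4}{22.88}<1$. For $\delta\ge3$, Jensen's inequality gives $(\kA_3/N)^{1/3}\le(\kA_\delta/N)^{1/\delta}$, that is, $\beta_3\le\xi_\delta^{-3}\sqrt{q/N}$. The second bound then holds because $\frac{56}{227.5}+\frac5{18.96}<1$. The third is immediate.
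\end{proof}

\begin{remark}
The paper \cite{JL} also contains a variant of its first bound involving the third cumulant of $S$ (Theorem 2.4 there). We do not treat that variant.
\end{remark}

The exponent $1/(\delta+1)$ is not optimal. The optimal rate was conjectured in \cite[Conjecture 1.3]{JL} and proved by Janisch \cite{Jan}. Our argument reaches it with one more lemma. This part is not needed for the results above.

\begin{theorem}[Cf.\ {\cite[Theorem 1]{Jan}}]\label{thm:optimal}
With $a_k=q|Y_k-c_k|/v$, we have
\[
\Delta\le350\,\gamma,\qquad\text{where}\quad\gamma=\frac1q\sum_{k\in V}\E[\min(a_k^2,a_k^3)].
\]
In particular, $\Delta\le350\,\beta_\delta$ whenever $\delta\in(2,3]$ and $\kA_\delta<\infty$.
\end{theorem}

\section{Comparison to the state-of-the-art}\label{sec:comparison}

The proof in \cite{JL} is Fourier-analytic. It starts from a bound on all cumulants of a truncated sum, which refines a spanning-tree estimate from \cite{FMN16}. This is turned into estimates on the characteristic functions of the truncated and the full sum, and a smoothing inequality is then optimized separately in each range of $\delta$. None of these steps is needed here.

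We use Stein's method \cite{Stein} instead. With it, Rinott \cite{Rinott} obtained a bound for bounded summands in which $NL^3$ takes the place of $\kA_3$. Chen and Shao \cite{CS} allowed unbounded summands at the price of a higher power of $q$, and Cai, Shao and Zhang \cite{CSZ} reduced that power under a fourth-moment assumption.

The closest work is that of Janisch \cite{Jan}. He proves Theorem \ref{thm:optimal} for centered summands with the constant $250\,000$, and deduces $\Delta\le2\cdot10^6\,\beta_\delta$ for $\delta\in(2,3]$ and arbitrary $c_k$. This gives Corollary \ref{cor:JL} up to its constants. After a reduction through Stein's equation, his proof needs a combinatorial inequality for adjacent pairs, moment and variance estimates for sums with deleted neighborhoods, and an induction on $N$. Our proof of Corollary \ref{cor:JL} uses none of these three steps, and in Theorem \ref{thm:optimal} they are replaced by the triangle inequality in $L^2$.

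\paragraph{Ideas taken from earlier work.}
The expansion \eqref{eq:expansion} over adjacent pairs goes back to Barbour, Karo\'nski and Ruci\'nski \cite{BKR}. Averaging translates of the Stein solution and using the total variation of its derivative is the approach of \cite[Lemmas 5 and 6]{Jan}, of which Proposition \ref{prop:stein} is a sharpened form. Bounding the probability of an interval by $\Delta$ itself, and then solving for $\Delta$, is the recursive method of Rinott and Rotar \cite{RR} and Rai\v c \cite{Raic}; see \cite[Section 2.2]{CR}. The comparison of a sum with its truncation in Kolmogorov distance is used in \cite{FMN17}.

We add two observations. For bounded summands, deleting a third neighborhood lets the recursive method retain the third moments $\kA_3$, and this is all that Corollary \ref{cor:JL} requires. For the optimal rate, the decoupling Lemma \ref{lem:decoupling} makes the recursive method work without boundedness. We have not found that lemma in the literature. Its absorption of large neighborhoods into the left-hand side has a counterpart in \cite[Lemma 4]{Jan}.

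\section{Proof of the main results}\label{sec:proofs}

\subsection{Overview of the proofs}

Deleting the neighbors of two adjacent vertices moves $W$ within a short random interval. Section \ref{sec:stein} shows that $\Delta$ is small if these intervals have little weighted overlap with any fixed interval. Section \ref{sec:bounded} estimates the overlap for bounded summands, and Section \ref{sec:moments} passes to finite moments by truncation. This completes the proof of Corollary \ref{cor:JL}. Section \ref{sec:optimal} estimates the overlap without boundedness.

Put $X_k=(Y_k-c_k)/v$ and $\bar X_k=X_k-\E[X_k]$, so that $W=\sum_k\bar X_k$. Let $A_i$ consist of $i$ and its neighbors, so that $A_i$ has at most $q$ elements. We write $i\sim j$ if $j\in A_i$, and sums over $i\sim j$ run over ordered pairs, including those with $i=j$. For $F\subset V$ let $A_F=\bigcup_{i\in F}A_i$ and
\[
W_F=W-\sum_{k\in A_F}X_k,\qquad
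J_F=\Big\{W-\sum_{k\in A_F}\theta_kX_k\ :\ \theta_k\in[0,1]\Big\}.
\]
We abbreviate $W_{\{i,j\}}$ to $W_{ij}$, and so on. The dependency graph makes $W_F$ independent of $(X_i)_{i\in F}$. The set $J_F$ is an interval of length $\sum_{k\in A_F}|X_k|$ which contains $W$ and $W_F$ and grows with $F$. Finally, let
\[
H_{ij}=|\bar X_iX_j|+|\Cov(X_i,X_j)|.
\]
We write $|I|$ for the length of an interval $I$. The normal density is less than $0.4$, so
\begin{equation}\label{eq:interval}
\P(W\in I)\le0.4\,|I|+2\Delta.
\end{equation}

We quote one textbook fact \cite[Lemmas 2.2 and 2.3]{CGS}. For $z\in\R$, the bounded solution $f_z$ of Stein's equation
\begin{equation}\label{eq:stein}
f_z'(w)-wf_z(w)=\ind{w\le z}-\Phi(z)
\end{equation}
satisfies $0<f_z\le\sqrt{2\pi}/4$, and $w\mapsto wf_z(w)$ is increasing with oscillation at most $1$. By \eqref{eq:stein}, $f_z'$ therefore has total variation at most $2$.

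\subsection{Stein's equation for the sum}\label{sec:stein}

\begin{proposition}\label{prop:stein}
Let $B>0$ and $r\ge0$. Suppose that every bounded interval $I$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{i\sim j}\E\big[H_{ij}\,|J_{ij}\cap I|\big]\le B\,(0.4\,|I|+2\Delta+r).
\end{equation}
Then $\Delta\le7B+r/2$.
\end{proposition}

\begin{proof}
Fix $z\in\R$. Let $\eps=8B$, let $U$ be uniform on $[0,\eps]$, and put $f_\pm(w)=\E[f_z(w\pm U)]$. Averaging \eqref{eq:stein} gives
\[
f_\pm'(w)-wf_\pm(w)=\P(w\pm U\le z)-\Phi(z)\pm\E[Uf_z(w\pm U)].
\]
The last expectation is at most $\eps\sqrt{2\pi}/8<\eps/3$, and $\P(w+U\le z)\le\ind{w\le z}\le\P(w-U\le z)$. Hence
\begin{equation}\label{eq:smoothing}
|\P(W\le z)-\Phi(z)|\le\frac\eps3+\max_{f\in\{f_+,f_-\}}\big|\E[Wf(W)-f'(W)]\big|.
\end{equation}

Let $f$ be either function. Since $\E[\bar X_if(W_i)]=0$ and $W-W_i=\sum_{j\in A_i}X_j$,
\[
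\E[Wf(W)]=\sum_i\E\big[\bar X_i(f(W)-f(W_i))\big]=\sum_{i\sim j}\E[\bar X_iX_j\,m_i],
\]
where $m_i=\int_0^1f'(W_i+s(W-W_i))\dd s$. Moreover $\sum_{i\sim j}\Cov(X_i,X_j)=1$, and independence gives $\E[\bar X_iX_jf'(W_{ij})]=\Cov(X_i,X_j)\,\E[f'(W_{ij})]$. Therefore
\begin{equation}\label{eq:expansion}
\E[Wf(W)-f'(W)]=\sum_{i\sim j}\E\Big[\bar X_iX_j\big(m_i-f'(W_{ij})\big)+\Cov(X_i,X_j)\big(f'(W_{ij})-f'(W)\big)\Big].
\end{equation}

In the term indexed by $(i,j)$, the function $f'$ is evaluated only on $J_{ij}$. Let $\mu$ be the distributional derivative of $f_z'$, so that $|\mu|(\R)\le2$. Then $f''$ is the convolution of $\mu$ with a uniform density on an interval of length $\eps$. The quantity inside the expectation is thus at most
\[
H_{ij}\int_{J_{ij}}|f''|\le\frac{H_{ij}}\eps\int_\R|J_{ij}\cap I_x|\,|\mu|(\mathrm dx)
\]
in absolute value, where $I_x=[x-\eps,x]$ for $f_+$ and $I_x=[x,x+\eps]$ for $f_-$. Combining this with \eqref{eq:overlap} and \eqref{eq:smoothing}, and taking the supremum over $z$, we get
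\[
\Delta\le\frac\eps3+\frac{2B}\eps\,(0.4\,\eps+2\Delta+r)=\Big(\frac83+\frac45\Big)B+\frac\Delta2+\frac r4.
\]
Solving for $\Delta$ proves the claim.
\end{proof}

\subsection{Proof for bounded random variables}\label{sec:bounded}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $\lambda=qL/v$. For any three vertices, $J_{ijk}$ has length at most $3\lambda$ and contains $J_{ij}$, $W$ and $W_{ijk}$. Hence
\[
|J_{ij}\cap I|\le\sum_{k\in A_{ij}}|X_k|\,\ind{\dist(W_{ijk},I)\le3\lambda}.
\]
The event in the indicator is independent of $H_{ij}|X_k|$. It implies $\dist(W,I)\le6\lambda$, so by \eqref{eq:interval} its probability is at most $0.4\,|I|+2\Delta+4.8\lambda$.

Put $x_k=\|X_k\|_3$. H\"older's inequality, with $\|\bar X_i\|_3\le2x_i$ and $|\Cov(X_i,X_j)|\le x_ix_j$, gives
\[
\E[H_{ij}|X_k|]\le3x_ix_jx_k\le x_i^3+x_j^3+x_k^3.
\]
Among the triples $(i,j,k)$ with $i\sim j$ and $k\in A_{ij}$, a given vertex occupies a given position at most $2q^2$ times. The sum of $\E[H_{ij}|X_k|]$ over these triples is thus at most $6q^2\sum_kx_k^3=6\beta_3$. So \eqref{eq:overlap} holds with $B=6\beta_3$ and $r=4.8\lambda$, and Proposition \ref{prop:stein} applies.
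\end{proof}

\subsection{Proof with finite moments}\label{sec:moments}

\begin{proof}[Proof of Theorems \ref{thm:3+} and \ref{thm:3-}]
Let $\tau=\beta_\delta^{1/(\delta+1)}$. Since $\Delta\le1$, we may assume $\tau\le1/5$. The variables $\hat X_k=X_k\ind{q|X_k|\le\tau}$ admit the same dependency graph, and so do the $X_k-\hat X_k$. Let $\hat W=\sum_k(\hat X_k-\E[\hat X_k])$ and $\sigma=\|\hat W\|_2$. Bounding each nonzero covariance by the mean of the two second moments gives
\[
\|W-\hat W\|_2^2\le q\sum_k\E\big[X_k^2\ind{q|X_k|>\tau}\big]\le\beta_\delta\tau^{2-\delta}=\tau^3.
\]
Hence $|\sigma-1|\le\tau^{3/2}<0.09$ and $\|W-\hat W/\sigma\|_2\le2\tau^{3/2}$. By Chebyshev's inequality, $|W-\hat W/\sigma|>2\tau$ has probability at most $\tau$, so
\[
\Delta\le\dkol(\hat W/\sigma,\kN(0,1))+0.4\cdot2\tau+\tau.
\]
Apply Theorem \ref{thm:bounded} to $(\hat X_k)_{k\in V}$, with $c_k=0$ and $L=\tau/q$. Writing $b=q^2\sum_k\E[|\hat X_k|^3]$, we obtain
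\[
\Delta\le\frac{42\,b}{0.91^3}+\frac{2.4\,\tau}{0.91}+1.8\,\tau\le56\,b+4.5\,\tau.
\]
If $\delta\ge3$, use $b\le\beta_3$. If $\delta\le3$, use $b\le\beta_\delta\tau^{3-\delta}=\tau^4\le\tau/125$.
\end{proof}

\subsection{Improvement to the optimal rate}\label{sec:optimal}

Recall that $a_i=q|X_i|$. Let $(a_i')_{i\in V}$ be a copy of $(a_i)_{i\in V}$ that is independent of $(X_i)_{i\in V}$. For a random vector $x=(x_i)_{i\in V}$, write $\|x\|^2=\frac1q\sum_i\E[x_i^2]$. Fix $z\in\R$, let $u=|W-z|$, and define
\[
g_i=\Big(a_i-\frac u9\Big)_+,\qquad g_i'=\Big(a_i'-\frac{4u}{45}\Big)_+,\qquad h_i=\frac1q\sum_{k\in A_i}g_k.
\]
By Cauchy--Schwarz, $h_i^2\le\frac1q\sum_{k\in A_i}g_k^2$. Together with $a_k\le g_k+u/9$, this gives
\begin{equation}\label{eq:hinge}
\|h\|\le\|g\|<\infty\qquad\text{and}\qquad\sum_{k\in A_i}|X_k|\le h_i+\frac u9.
\end{equation}
The next lemma allows us to treat $a_i$ as if it were independent of $W$.

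\begin{lemma}\label{lem:decoupling}
We have $\|g\|\le\frac54\|g'\|$.
\end{lemma}

\begin{proof}
Let $u_i=|W_i-z|$. By \eqref{eq:hinge}, $\frac89u-h_i\le u_i\le\frac{10}9u+h_i$. Hence
\[
g_i\le\Big(a_i-\frac{u_i}{10}\Big)_++\frac{h_i}{10}
\qquad\text{and}\qquad
\Big(a_i'-\frac{u_i}{10}\Big)_+\le g_i'+\frac{h_i}{10}.
\]
The two positive parts have the same law, because $u_i$ is independent of $a_i$ and of $a_i'$. The triangle inequality gives $\|g\|\le\|g'\|+\frac15\|h\|\le\|g'\|+\frac15\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The inequality $2xy\le x^2+y^2$ gives
\[
q^2H_{ij}\le(a_i+\E[a_i])\,a_j+\|a_i\|_2\|a_j\|_2\le\tfrac12a_i^2+a_j^2+\E[a_i^2]+\tfrac12\E[a_j^2].
\]
Since $J_{ij}=J_{ji}$, and since $a_i'$ is independent of $J_{ij}$,
\[
\sum_{i\sim j}\E\big[H_{ij}\ind{z\in J_{ij}}\big]\le\frac3{2q^2}\sum_{i\sim j}\E\big[(a_i^2+a_i'^2)\ind{z\in J_{ij}}\big].
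\]
If $z\in J_{ij}$, then $u\le|J_{ij}|\le h_i+h_j+2u/9$ by \eqref{eq:hinge}, that is, $u/9\le(h_i+h_j)/7$. On this event,
\[
a_i\le g_i+\frac{h_i+h_j}7\qquad\text{and}\qquad a_i'\le g_i'+\frac{h_i+h_j}7.
\]
Now apply the triangle inequality for the norm $(q^{-2}\sum_{i\sim j}\E[\,\cdot^2\,])^{1/2}$. In this norm, an array equal to $x_i$ or to $x_j$ has size at most $\|x\|$. With \eqref{eq:hinge} and Lemma \ref{lem:decoupling}, we obtain
\begin{equation}\label{eq:pairs}
\sum_{i\sim j}\E\big[H_{ij}\ind{z\in J_{ij}}\big]
\le\frac32\Big[\Big(\frac97\|g\|\Big)^2+\Big(\|g'\|+\frac27\|g\|\Big)^2\Big]\le\frac{20}3\|g'\|^2.
\end{equation}

It remains to integrate over $z\in I$. For a number $a\ge0$, inequality \eqref{eq:interval} gives
\[
\int_I\E\Big[\Big(a-\frac4{45}|W-z|\Big)_+^2\Big]\dd z
=\int_\R\Big(a-\frac4{45}|t|\Big)_+^2\,\P(W-t\in I)\dd t
\le\frac{15}2a^3\,(0.4\,|I|+2\Delta).
\]
The left-hand side is also at most $a^2|I|$, so $a^3$ may be replaced by $\min(a^2,a^3)$. Use this conditionally on $a_i'$, which is independent of $W$. Integrating \eqref{eq:pairs} then gives \eqref{eq:overlap} with $B=\frac{20}3\cdot\frac{15}2\,\gamma=50\gamma$ and $r=0$, and Proposition \ref{prop:stein} yields $\Delta\le350\gamma$. The last assertion follows from $\min(a^2,a^3)\le a^\delta$ for $\delta\in(2,3]$.
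\end{proof}

\section*{References}
\begingroup
\renewcommand{\section}[2]{}

\subsection*{Articles}
\subsection*{Books}
\endgroup

\end{document}
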